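\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\bf Topological Inflation in Dual Supergravity with All Moduli Dynamical}\\
\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\large Abstract}
\noindent
We show that $N=1$ supergravity with S and T duality can inflate inside domain
walls of the dilaton with all moduli dynamical, with the tree-level K\"ahler
potential, and with no $D$-term, uplifting sector or additional multiplet. For
factorized superpotentials, we determine the exact range of $F$-terms that allows
a stable Minkowski vacuum with broken supersymmetry. Throughout this range, any
symmetric double-well potential, of any width, is reproduced to arbitrary accuracy
by a superpotential built from polynomials in the $j$-invariant. Explicit
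polynomials of degree 11 and 13 give $n_s=0.970$ and $0.973$ in the limit of narrow
walls, and a super-Planckian wall gives $n_s=0.970$ with $r=2.3\times10^{-4}$.
Cubic polynomials give exact de Sitter minima in the case left open by the known
no-go theorems. Slow roll from an extremum with a modulus at a self-dual point is
impossible for every superpotential.

\newpage

The cosmic microwave background now fixes the tilt of the primordial spectrum to a
few parts in a thousand \cite{data}, so a supergravity model of inflation has to be
under control in every direction of its field space. In string-motivated models the
obvious candidates for the inflaton are the dilaton $S$ and the K\"ahler moduli
$T_i$. Their potentials are usually too steep \cite{brustein}, and one such field
alone, with its tree-level K\"ahler potential, cannot inflate \cite{badziak,covi}.
Bento and Bertolami \cite{bb} proposed to impose S-duality \cite{font} together with
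T-duality, which removes the dilaton runaway, and to let inflation occur in the core
of domain walls \cite{topological} along $\im S$. Bento, Bertolami and Nunes
\cite{bbn} studied the density fluctuations of this model and obtained
$0.7\le n_s\le1.2$. They hold the $T_i$ and $\re S$ fixed, and add a constant
$D$-term to make the potential positive.

Later models of modular inflation are far more precise, but they too rely on further
ingredients. The hilltop models of Refs.~\cite{king,ding} fit the observed tilt, with
$r\lesssim10^{-6}$, by treating the dilaton as already fixed, with an $F$-term so
large that it requires corrections to the K\"ahler potential. Other models add a
stabilizer field \cite{stabilizer} or a nilpotent multiplet, which allows an
arbitrary modular invariant potential \cite{kl}. In the recent topological model of
Ref.~\cite{wy} the inflaton is a matter field, there is a stabilizer, and the modulus
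is assumed to be frozen. For the dilaton and the K\"ahler moduli alone the known
results are negative. The survey of Ref.~\cite{giu} found neither de Sitter minima nor
flat de Sitter extrema. Ref.~\cite{lrw} proved that, with the tree-level K\"ahler
potential, there are no de Sitter minima if either $F_S$ or $F_T$ vanishes.

In this letter we show that none of the further ingredients is needed. We find the
range of parameters in which the dual theory has a stable Minkowski vacuum with
broken supersymmetry, and prove that everywhere in this range it can support
topological inflation ending in such a vacuum. We then compute the spectrum of
density fluctuations and estimate the reheating temperature.

We set the reduced Planck mass to one and denote the moduli by $\Phi_I=(S,T_i)$. The
theory is defined by
\begin{equation}
\label{KW}
K=-\sum_I h_I\ln(\Phi_I+\bar\Phi_I),\qquad
W=\prod_I\frac{P_I\big(j(\Phi_I)\big)}{\eta(\Phi_I)^{2h_I}} ,
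\end{equation}
where $h_S=1$, and there are either three moduli $T_i$ with $h_i=1$ or one with
$h_T=3$. In both cases $\sum_Ih_I=4$.\footnote{Ref.~\cite{bbn} writes a coefficient 3
for each $T_i$ in $K$, together with factors $\eta^{-2}$ in $W$. We use the matching
weights required by duality.} Here $\eta$ is the Dedekind function,
$j(\Phi)=e^{2\pi\Phi}+744+\dots$ is the modular invariant, and the $P_I$ are
polynomials. This form of $W$ is regular and is invariant, up to K\"ahler
transformations, under $\Phi_I\to1/\Phi_I$ and $\Phi_I\to\Phi_I+i$ for each modulus
\cite{cvetic}. The function $G=K+\ln|W|^2$ is a sum of terms $G_I$, one per modulus,
and the potential is
\begin{equation}
\label{V}
V=e^G\Big(\sum_IA_I-3\Big),\qquad
A_I=\frac{(\Phi_I+\bar\Phi_I)^2}{h_I}\Big|\frac{\partial G_I}{\partial\Phi_I}\Big|^2 .
\end{equation}
At fixed $T_i$ it is proportional to $e^{G_S}(A_S-a)$, with
\begin{equation}
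a\equiv3-\sum_iA_i .
\end{equation}
For $P_S=1$ this is the $F$-term potential of Ref.~\cite{bbn}, where $a\ge2.5$ was
found to be needed.

The self-dual points $\Phi_I=1,\,e^{i\pi/6}$ are automatically stationary, and the
models of Refs.~\cite{king,ding} start from one of them. This is not possible with
the K\"ahler potential (\ref{KW}), even if $W$ does not factorize. Let $F_I$ be the
components of $e^{K/2}D_IW$ in an orthonormal frame and $m_{3/2}^2=e^K|W|^2$, so that
$|F|^2=V+3m_{3/2}^2$. At an extremum with $V>0$ the smallest squared mass is bounded
by the average squared mass of the two sgoldstinos \cite{covi,grs},
\begin{equation}
\label{sgold}
m^2_{\min}\le2m_{3/2}^2-\frac{2}{|F|^2}\sum_I\frac{|F_I|^4}{h_I}
\le2\Big(1-\frac3{h'}\Big)m_{3/2}^2-\frac{2V}{h'} .
\end{equation}
Here $h'$ is the sum of the $h_I$ with $F_I\ne0$, and the second step is the
Cauchy--Schwarz inequality. Suppose that one modulus is at a self-dual point. If
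$W\ne0$, then $G$ is smooth there and invariant under the residual rotation of that
modulus. Its $F$-term therefore vanishes, $h'\le3$, and $m^2_{\min}\le-2V/3$. If
$W=0$, then $m^2_{\min}\le-V/2$. Hence slow roll from an extremum requires every
modulus to be away from the self-dual points.

We next determine the vacua. Near a point $\Phi_0$ with $W\ne0$ we use, for each
modulus, the coordinate $z=(\Phi-\Phi_0)/(\Phi+\bar\Phi_0)$, and drop the index $I$.
Up to a constant,
\begin{equation}
\label{disc}
G=2\,\re f(z)-h\ln(1-|z|^2),\qquad e^{f}=\frac{(1-z)^hP}{\eta^{2h}} ,
\end{equation}
and $hA=|(1-|z|^2)f'+h\bar z|^2$. Write $f'=p+\mu z+\nu z^2+\dots$, with $p\ge0$
after a rotation of $z$. Then
\begin{equation}
\label{Aexp}
hA=p^2+2p\,\re[(\mu+h)z]+(|\mu|^2+h^2-2p^2)|z|^2+2\,\re[(h\mu+p\nu)z^2]+O(z^3).
\end{equation}
At a Minkowski minimum with all scalars massive, each $A_I$ must have a
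non-degenerate minimum. If $p\ne0$ this forces $\mu=-h$, and the two squared masses of
the modulus add up to
\begin{equation}
\label{masses}
m_{I,1}^2+m_{I,2}^2=4\Big(1-\frac{A_I}{h_I}\Big)m_{3/2}^2 .
\end{equation}
Thus $A_I<h_I$, which also holds trivially if $p=0$. Since $\sum_IA_I=3$ and
$\sum_Ih_I=4$, no $A_I$ can vanish. As $a=A_S$ in the vacuum, it follows that
\begin{equation}
\label{window}
0<a<1 .
\end{equation}
The values $a\ge2.5$ are therefore excluded once the $D$-term is removed.

Condition (\ref{window}) is also sufficient. To see this we tune the first derivatives
of $W$, in the spirit of Ref.~\cite{covi2}. For each modulus take a real $\Phi_0>1$,
where $j$ is a good local coordinate, and choose $p_I>0$ with
$\sum_Ip_I^2/h_I=3+\delta$. Let $P_I$ be the cubic Taylor polynomial in $j$, about
$j(\Phi_0)$, of
\begin{equation}
\label{cubic}
\frac{\eta^{2h}}{(1-z)^h}\,
\exp\Big[pz-\frac h2(1+\delta)z^2+\frac{h^2}{6p}(1+\delta)(2+\delta)z^3\Big].
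\end{equation}
Then $\mu=-h(1+\delta)$ and $2p\nu=h^2(1+\delta)(2+\delta)$. When (\ref{disc}) and
(\ref{Aexp}) are inserted in (\ref{V}), the linear terms and the terms in $\re z_I^2$
cancel, leaving
\begin{equation}
\label{dS}
\frac{V}{m_{3/2}^2}=\delta+\sum_Ih_I\Big[(1+\delta)(2+\delta)-\frac{2p_I^2}{h_I^2}\Big]|z_I|^2
-2\delta\Big(\sum_Ip_I\,\re z_I\Big)^2+O(z^3),
\end{equation}
with $m_{3/2}$ evaluated at $z=0$. For $\delta=0$, $p_S^2=a$ and
$p_i^2=h_i^2(1-a/3)$, this is a Minkowski minimum for every $a$ in (\ref{window}).

For $\delta>0$ take instead $p_I=h_I\sqrt{3+\delta}/2$. Since
$(\sum p_I\re z_I)^2\le(3+\delta)\sum h_I|z_I|^2$, the quadratic part of (\ref{dS})
is at least $(\frac12-\frac72\delta-\delta^2)\sum h_I|z_I|^2$, which is positive for
$\delta\le1/8$. These are exact de Sitter minima of the class of potentials studied in
Refs.~\cite{giu,lrw}. They show that the no-go theorems do not extend to the case in
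which both $F_S$ and $F_T$ are non-zero.

From now on we fix $a$ in (\ref{window}) and give the $T_i$ the cubic polynomials
(\ref{cubic}) with $\delta=0$ and $p_i^2=h_i^2(1-a/3)$. By (\ref{Aexp}),
\begin{equation}
\label{Tsector}
\sum_iA_i=3-a+\frac{2a}{3}\sum_ih_i|z_i|^2+O(z^3).
\end{equation}
We normalize $W$ so that $\exp\sum_iG_i=m^2$ at $z_i=0$. The $T_i$ remain dynamical,
and only $P_S$ is left to be chosen.

A domain wall needs two degenerate vacua. If $P_S$ has real coefficients, the scalar
action is invariant under the reflections $S\to\bar S$ and $S\to1/\bar S$, both of
which send $j$ to $\bar j$. We place the wall along a geodesic reversed by one of
them. With $\zeta=\varphi+iy$ and $s=e^{\sqrt2\,\zeta}$, consider the two changes of
variable
\begin{equation}
\label{arcs}
{\rm(I)}\quad S=S_0\,\frac{1+is}{s+i}\quad(S_0>1),\qquad\qquad
{\rm(II)}\quad S=\frac{s+i\tau}{1-i\tau s}\quad(0<\tau<1).
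\end{equation}
Both map $\re s>0$ onto $\re S>0$, so that
$S+\bar S=\sqrt2\cos(\sqrt2y)\,|dS/d\zeta|$ and the kinetic term is
$|\partial\zeta|^2/(2\cos^2\sqrt2y)$. The line $y=0$ is a geodesic, on which
$\varphi$ is canonically normalized. The reflection $\zeta\to-\bar\zeta$ acts as
$S\to\bar S$ in case (I) and as $S\to1/\bar S$ in case (II). The first wall runs along
$\im S$ at its core, as in Ref.~\cite{bbn}. The second joins weak to strong coupling.

Let $C$ be the segment $y=0$, $|\varphi|\le\ell$. We require
\begin{equation}
\label{length}
{\rm(I)}\quad S_0\tanh(\sqrt2\,\ell)<\tfrac12,\qquad\qquad
{\rm(II)}\quad\tau\big(1+e^{2\sqrt2\,\ell}\big)<\tfrac12 .
\end{equation}
In case (II) any length $\ell$ is allowed if $\tau$ is small enough. These conditions
put the half $\varphi>0$ of $C$ inside the region $|S|>1$, $0<\im S<1/2$, which $j$
maps conformally onto an open half-plane. The other half of $C$ is mapped to the
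conjugate arc, and the midpoint is not self-dual. Thus $j$ is one-to-one on $C$ with
non-zero derivative, and so it is a holomorphic coordinate on a neighbourhood of $C$.
Duality places no restriction on the superpotential in this neighbourhood, apart from
the need to approximate it by a polynomial.

Define $w(\zeta)=P_S/\mathcal N$, where
$\mathcal N\propto(\sqrt2\,dS/d\zeta)^{1/2}\eta(S)^2$, the constant of
proportionality being the phase that makes $\mathcal N(0)>0$. Then
\begin{equation}
\label{GA}
e^{G_S}=\frac{|w|^2}{\cos\sqrt2y},\qquad
A_S=\Big|\sqrt2\cos(\sqrt2y)\frac{w'}{w}-i\sin(\sqrt2y)\Big|^2 .
\end{equation}
We call a function symmetric if $\overline{w(-\bar\zeta)}=w(\zeta)$. The function
$\mathcal N$ is symmetric, because $|\mathcal N|^2=(S+\bar S)|\eta|^4/\cos\sqrt2y$ is
reflection invariant and $\mathcal N(0)$ is real. Symmetric functions $w$ therefore
correspond to real functions of $j$.

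We first make $C$ an exactly flat valley, and then deform it. This strategy comes from
no-scale supergravity \cite{noscale}. What is new here is a flat solution that respects
the reflection, and its realization in a duality invariant theory. Take
\begin{equation}
\label{w0}
w_0=(1+i\sinh\gamma\zeta)^{a/2},\qquad\gamma=\sqrt{2/a} .
\end{equation}
This function is symmetric and holomorphic near the real axis, and
\begin{equation}
\frac{w_0'}{w_0}=\sqrt{\frac a2}\,E,\qquad
E=\frac{i+\sinh\gamma\zeta}{\cosh\gamma\zeta},\qquad
E'=\frac\gamma2(1-E^2).
\end{equation}
On the real axis $|w_0|^2=\cosh^a\gamma\varphi$, $|E|=1$ and $(\ln E)'=-i\gamma e$,
where $e\equiv\im E=1/\cosh\gamma\varphi$. The derivative $(\ln E)''$ is also imaginary
there. Away from the axis we thus have $|E|^2=1+2\gamma ey+2\gamma^2e^2y^2+O(y^3)$ and
$\im E=e(1+\gamma ey)+O(y^2)$, and (\ref{GA}) gives
\begin{equation}
A_S=a+2(1-a)y^2+2ey(1+\gamma ey)\big(a\gamma-\sqrt{2a}\big)+O(y^3).
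\end{equation}
The third term vanishes for our value of $\gamma$. Let $Y=(y,z_i)$ denote all
directions transverse to $C$. Using (\ref{Tsector}), the full potential for $w=w_0$ is
\begin{equation}
\label{flat}
V^{(0)}=m^2\cosh^a(\gamma\varphi)\Big[2(1-a)y^2+\frac{2a}3\sum_ih_i|z_i|^2\Big]+O(Y^3).
\end{equation}
The valley is flat, and all transverse directions are massive precisely when $0<a<1$.

Now let $u(\varphi)$ be any symmetric double well. By this we mean an even
real-analytic function on $[-\ell,\ell]$ such that, for some $v<\ell$,
\begin{equation}
\label{well}
u(0)=1,\quad u''(0)<0,\quad u'<0\ \ {\rm on}\ (0,v),\quad u(v)=u'(v)=0,\quad u''(v)>0 .
\end{equation}
For a small parameter $\lambda>0$ and a real constant $|\sigma|\le1$, set
\begin{equation}
\label{w}
w=w_0\,(1+\lambda g),\qquad
g(\zeta)=\int_0^\zeta\frac{w_0'}{w_0}\,\frac{u+\sigma}{2a\cosh^a\gamma\zeta'}\,d\zeta' ,
\end{equation}
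which is again symmetric. On $C$ the potential is $m^2(2|w'|^2-a|w|^2)$. Since
$2|w_0'|^2=a|w_0|^2$ there, the terms containing the undifferentiated $g$ cancel at
first order, and
\begin{equation}
\label{first}
V\big|_C=4\lambda m^2\,\re\big(\bar w_0'\,w_0\,g'\big)+O(\lambda^2m^2)
=\lambda m^2\big[u+\sigma+O(\lambda)\big].
\end{equation}

It remains to replace $\mathcal Nw$ by a polynomial in $j$. Runge's theorem
\cite{rudin} states that a function holomorphic near a compact subset of the plane
with connected complement is a uniform limit of polynomials on that set. We apply it to
the image under $j$ of a thin closed rectangle, symmetric under the reflection and
containing $C$ in its interior. Write $\mathcal Nw=f_0+\lambda(f_1+\sigma f_2)$, and
choose polynomials $Q_k(j)$ within $\lambda^2$ of the $f_k$ on this set. Replacing
$Q_k(j)$ by $\frac12[Q_k(j)+\overline{Q_k(\bar j)}]$ makes the coefficients real and
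does not increase the error. We put
\begin{equation}
P_S=Q_0+\lambda(Q_1+\sigma Q_2).
\end{equation}
By Cauchy's estimates, every derivative of $P_S/\mathcal N-w$ is $O(\lambda^2)$ on a
smaller rectangle. Hence (\ref{first}) still holds, and $V-V^{(0)}=O(\lambda m^2)$,
with all derivatives, on a fixed neighbourhood of $C$ in the full moduli space.

The transverse Hessian of (\ref{flat}) is positive definite. For small $\lambda$ the
implicit function theorem therefore gives a unique solution $Y(\varphi)=O(\lambda)$ of
$\partial_YV=0$ near $C$, which is even in $\varphi$ and is a transverse minimum. The
transverse force on $C$ is $O(\lambda m^2)$, so the displacement changes the potential
only by $O(\lambda^2m^2)$. Along the valley,
\begin{equation}
\label{main}
V\big(\varphi,Y(\varphi)\big)=V_0\big[u(\varphi)+\sigma+O(\lambda)\big],\qquad
V_0=\lambda m^2,
\end{equation}
and this estimate may be differentiated any fixed number of times.

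The critical points of $u$ at $0$ and $\pm v$ are non-degenerate, so they persist. They
become a saddle of $V$ with one unstable direction, and two minima with all scalars
massive. The minima are exchanged by the reflection and so are exactly degenerate. Their
energy, $V_0[\sigma+O(\lambda)]$, is continuous in $\sigma$ and changes sign, and we fix
$\sigma=O(\lambda)$ so that it vanishes. A small positive value can be obtained in the
same way.

The transverse squared masses are of order $m^2=3H^2/\lambda$, with $H^2=V_0/3$. The
valley has geodesic curvature $O(\lambda)$, and $\varphi$ is canonical along it up to
$O(\lambda^2)$. Integrating out a mode of mass $M_\perp\gg H$ on a trajectory with
turning rate $\Omega$ gives single-field perturbations with sound speed
$c_s^{-2}\simeq1+4\Omega^2/M_\perp^2$ \cite{heavy}. Here
$\Omega^2/M_\perp^2=O(\lambda^3)$, so the spectra tend to those of the single-field
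potential $V_0u$ as $\lambda\to0$.

We conclude that {\em for every $0<a<1$, every double well (\ref{well}) and all
sufficiently small $\lambda$, there is a real polynomial $P_S$ for which the theory
(\ref{KW}) has a stable valley with potential $V_0[u+O(\lambda)]$, joining two
Minkowski minima with all moduli massive. For no other value of $a$ does such a minimum
with broken supersymmetry exist.}

Runge's theorem says nothing about the degree of $P_S$. For narrow walls, however, an
explicit polynomial of fixed degree is enough. Take case (I), an even integer $n\ge4$,
a constant $\beta>0$, and
\begin{equation}
\label{un}
u=1-\frac\beta2\varphi^2-\frac{n+2}2\,\xi^n+\frac n2\,\xi^{n+2},\qquad
\xi=\frac\varphi v,\qquad\lambda=v^3 .
\end{equation}
Let $P_S$ be the Taylor polynomial of $\mathcal Nw$ of degree $n+3$ about
$j_0=j(S_0)$,
\begin{equation}
\label{taylor}
P_S=\sum_{k=0}^{n+3}\frac{(j-j_0)^k}{k!}
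\Big[\Big(\frac1{j'(\zeta)}\frac{d}{d\zeta}\Big)^k(\mathcal Nw)\Big]_{\zeta=0},
\end{equation}
with $w$ given by (\ref{w0}) and (\ref{w}). We now check that the preceding argument
holds uniformly as $v\to0$. We work on the complex disc $|\xi|\le2$, with
$\xi=\zeta/v$, and all estimates may be differentiated with respect to $\xi$.

By (\ref{w}), $g/v$ is a polynomial of degree $n+3$ in $\xi$ plus $O(v)$, while
$(j-j_0)/v=j'(0)\xi+O(v)$. Hence $\mathcal Nw_0g/v$ is a polynomial of degree $n+3$ in
$(j-j_0)/v$ plus $O(v)$, and truncating $\lambda\mathcal Nw_0g$ produces an error
$O(\lambda v^2\xi^{n+4})$. Truncating $\mathcal Nw_0$ produces the smaller error
$O(v^{n+4}\xi^{n+4})$. Thus $\Delta=P_S/\mathcal N-w_0$ satisfies
\begin{equation}
\label{Delta}
\Delta=O(\lambda v),\qquad\Delta'=O(\lambda),\qquad
\Delta''=\frac{\lambda\,w_0'\,u'}{2a\cosh^a\gamma\zeta}+O(\lambda),
\end{equation}
and (\ref{first}) acquires a relative error $O(v\xi^{n+3})$.

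The potential contains only $w$ and $w'$. So $V-V^{(0)}=O(\lambda m^2)$ for
$|Y|\lesssim v$, and the transverse Hessian changes by $O(\lambda m^2/v^2)=O(vm^2)$.
The force on the $z_i$ along $C$ is $O(\lambda m^2)$. For the force on $y$,
Eq.~(\ref{GA}) gives
\begin{equation}
\partial_yV\big|_C=m^2\big[-4\,\im(\bar w'w'')+2(a-2)\,\im(\bar ww')\big].
\end{equation}
The only term in (\ref{Delta}) larger than $O(\lambda)$ is a real multiple of $w_0'$,
and it drops out of $\im(\bar w_0'\Delta'')$. This force is therefore $O(\lambda m^2)$
as well. In the variables $(\xi,Y/v)$, the function $V/(m^2v^2)$ has bounded
derivatives, a uniformly positive transverse Hessian, and a transverse gradient
$O(\lambda/v)$ on $C$. The implicit function theorem again gives $Y=O(\lambda)$, and
\begin{equation}
\label{narrow}
V\big(\varphi,Y(\varphi)\big)=V_0\big[u+\sigma+O(v^3)+O(v\xi^{n+3})\big].
\end{equation}
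The errors are even in $\xi$, so the potential falls monotonically from $\xi=0$ to a
non-degenerate minimum at $\xi=1+O(v)$, whose energy is cancelled by some
$\sigma=O(v)$. The error $O(v^3)$ changes $V''/V$ near the top by $O(v)$, and the other
error is negligible compared with $\xi^n$. The curvature of the valley is
$O(\lambda/v^2)=O(v)$, so the perturbations are again those of a single field.

Let us turn to the conditions for topological inflation. Between the two vacua the
field crosses the top of the valley, where $V\simeq V_0(1-\frac12\beta\varphi^2)$ with
$\beta=-u''(0)$. The criterion of Refs.~\cite{topological,bbn} is that the thickness
$(\beta V_0)^{-1/2}$ should exceed $H^{-1}$, that is, $\beta<1/3$. Indeed, the
linearized field equation in the de Sitter core has the solution
$\varphi\propto x^1e^{\alpha Ht}$, where $x^1$ is the comoving distance from the wall
and $\alpha(\alpha+3)=3\beta$. The physical width of the core then grows as
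$e^{(1-\alpha)Ht}$. All our examples have $\beta\le0.012$.

This criterion is local: it shows that a core which is smooth over a Hubble length
keeps inflating. Numerical studies of particular potentials find that walls reach this
state by themselves only when $v$ exceeds a threshold between about 1 and 1.7
\cite{sakai}. The narrow walls (\ref{un}), like that of Ref.~\cite{bbn}, meet only the
local criterion. Walls of type (II) can be made wider than these thresholds.

We can now compute the primordial fluctuations. With $\epsilon_V=\frac12(V'/V)^2$ and
$\eta_V=V''/V$, the slow-roll expressions are
\begin{equation}
\mathcal P_\mathcal R=\frac V{24\pi^2\epsilon_V},\qquad
n_s=1-6\epsilon_V+2\eta_V,\qquad r=16\epsilon_V=-8n_t .
\end{equation}
The observed amplitude is $\mathcal P_\mathcal R\simeq2.1\times10^{-9}$, which gives
$V\simeq3.1\times10^{-8}\,r$ at horizon crossing. Planck, ACT, SPT and BICEP/Keck find
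$r<0.034$ and $n_s=0.9682\pm0.0032$, the latter becoming $0.9728\pm0.0029$ when DESI
data are added \cite{data}.

For the narrow walls, inflation takes place at $\xi\ll1$, where $\epsilon_V$ is
negligible. With $N$ the number of e-folds remaining, the slow-roll equation is
$d\varphi/dN=-\beta\varphi-\frac12n(n+2)\varphi^{n-1}/v^n$. Up to a shift of $N$ by
about one, its solution is
\begin{equation}
\varphi^{n-2}=\frac{2\beta v^n}{n(n+2)(X-1)},\qquad X=e^{(n-2)\beta N} .
\end{equation}
As $v\to0$ we therefore obtain
\begin{equation}
n_s=1-2\beta\Big(1+\frac{n-1}{X-1}\Big),\qquad
r=\frac{8\beta^2\varphi^2X^2}{(X-1)^2},
\end{equation}
and $dn_s/d\ln k=-2(n-1)(n-2)\beta^2X/(X-1)^2$. For $N=45$, and for any $a$ and $S_0$,
this gives
\begin{center}
\begin{tabular}{cccccc}
\hline
$n$ & $\deg P_S$ & $\beta$ & $n_s$ & $dn_s/d\ln k$ & $r$\\
\hline
8 & 11 & 0.009 & 0.970 & $-7\times10^{-4}$ & $2.2\times10^{-5}\,v^{8/3}$\\
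10 & 13 & 0.012 & 0.973 & $-3\times10^{-4}$ & $4.8\times10^{-5}\,v^{5/2}$\\
\hline
\end{tabular}
\end{center}
The first model is within one standard deviation of both determinations of $n_s$, and
the second reproduces the central value obtained with DESI.

As an example of a wide wall, of type (II), take
\begin{equation}
u=\frac xD,\qquad x=\cos^2\frac\varphi{\sqrt2},\qquad D=x+\kappa(1-x),
\end{equation}
which satisfies (\ref{well}) with $v=\pi/\sqrt2\simeq2.2$ and $\beta=\kappa$. From
$(dx/d\varphi)^2=2x(1-x)$ and $d\ln u/dx=\kappa/(xD)$ we find
\begin{equation}
\epsilon_V=\frac{\kappa^2(1-x)}{xD^2},\qquad
N=\frac{-\ln(1-x)-x}{2\kappa}+\frac x2 ,
\end{equation}
where the lower limit of the integral for $N$ has been set to $x=0$, with an error well
below one e-fold. The relation $n_s-1=-2\epsilon_V+d\ln\epsilon_V/dN$ then gives
\begin{equation}
1-n_s=2\epsilon_V+\frac{2\kappa}D\Big[\frac1x+\frac{2(1-\kappa)(1-x)}D\Big].
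\end{equation}
For $\kappa=1.9\times10^{-3}$ and $x=1/2$ we get $N=51$, $n_s=0.970$ and
$r=2.3\times10^{-4}$. This tensor amplitude is two orders of magnitude above that of
the modular hilltop models \cite{king,ding}. Since $u$ and $v$ are arbitrary, larger
values are also possible.

After inflation the field oscillates about one of the minima, with
$m_\varphi^2=V_0u''(v)$. The reheating temperature depends on the matter couplings, so
we only estimate it, using a gravitational width $\Gamma\sim m_\varphi^3/8\pi$ and
$g_*\simeq200$ degrees of freedom. For the model with $n=10$ we have
$V_0\simeq1.5\times10^{-12}v^{5/2}$, and hence
\begin{equation}
m_\varphi\simeq1.3\times10^{-5}\,v^{1/4},\qquad
m_{3/2}\simeq1.2\times10^{-6}\,v^{-1/4},\qquad
T_{RH}\sim10^{10}\,v^{3/8}\ {\rm GeV}.
\end{equation}
The usual matching of scales \cite{liddle},
$N\simeq61.6+\frac14\ln V_0+\frac1{12}\ln(3\Gamma^2/g_*V_0)$, gives $N\simeq44$--$47$
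for $v=10^{-5}$--$10^{-3}$, in agreement with the value used above. For the wide wall
it gives $N\simeq52$.

In these models $m_{3/2}\gg H$ lies far above $T_{RH}$, so thermal production of
gravitinos is negligible. Their pair production in the decay of moduli \cite{gravitino}
is absent for a general reason. Summing (\ref{masses}) with weights $h_I$, we obtain
\begin{equation}
\sum_Ih_I\big(m_{I,1}^2+m_{I,2}^2\big)=4m_{3/2}^2
\end{equation}
in every stable Minkowski vacuum of (\ref{KW}) with broken supersymmetry. Every modulus
is thus lighter than $2m_{3/2}$, and the decay is kinematically forbidden.

These results concern the classical supergravity theory, and have the following limits.
The coefficients of the $P_I$ are tuned, and are not derived from a compactification. In
particular the value of $n_s$ reflects a choice of $u$; our construction shows that
duality alone does not predict it. We have not computed how small $\lambda$, or $v$ in
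(\ref{un}), must be. This matters mainly for the wide wall, where a sub-Planckian
gravitino needs $\lambda\gg10^{-11}$, the valley is thin, and the degree of $P_S$ is
expected to be very large. Finally, the minima are local, and we have not studied
tunnelling out of the valley.

To summarize, S and T dual supergravity with the tree-level K\"ahler potential supports
topological inflation with every modulus dynamical and with no further sector. For
factorized superpotentials, an exit into a stable Minkowski vacuum with broken
supersymmetry is possible if and only if $0<a<1$, and the core of the wall has to lie
away from the self-dual points. In this range any symmetric double well can be realized.
The explicit polynomials (\ref{cubic}) and (\ref{taylor}) give $n_s=0.970$ or $0.973$,
in place of the interval $0.7\le n_s\le1.2$ of Ref.~\cite{bbn}, and no modulus can decay
into a pair of gravitinos.

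\end{document}
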